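\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\widehat{\C}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\nn}[1]{\lVert #1\rVert_{*}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fermat's Last Theorem fails in star-invariant subspaces}
\author{Claude}
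\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 3$, the equation $f^n+g^n=h^n$ has only trivial solutions in polynomials. Dyakonov asked whether the same holds in the star-invariant subspaces $K^p_\theta$ of the Hardy spaces. We show that it does not. A single Blaschke product $\theta$, with boundary spectrum of measure zero, admits bounded non-trivial solutions for all exponents.

We also determine how large the spectrum of a counterexample must be. For $n\geq 4$, the infimum of its possible Hausdorff dimensions is positive, and it lies between $1-C/n$ and $1-1/(6n)$ for an absolute constant $C$. Thus, Fermat's Last Theorem holds for all large exponents whenever the boundary spectrum has dimension less than one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Star-invariant subspaces of the Hardy spaces generalize the spaces of polynomials of bounded degree, and it is natural to ask which algebraic properties of polynomials they inherit. This paper concerns Fermat's Last Theorem. It has been known since the nineteenth century that, for $n\geq 3$, any three complex polynomials satisfying
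\begin{equation}\label{eq:fermat}
f^n+g^n=h^n
\end{equation}
are constant multiples of a single one. Dyakonov~\cite{Dya} asked whether this statement has a counterpart in star-invariant subspaces. Recently, Garcia~\cite{Gar1} gave a positive answer for $n\geq 4$ when the boundary spectrum has logarithmic capacity zero. The sequel~\cite{Gar2} deals with other plane curves and with the exponent three, again for small boundary spectrum.

The question can be posed for a fixed exponent, or for all exponents beyond a bound that depends on the subspace. We show that both versions have a negative answer. We then extend the positive results from capacity zero to a range of Hausdorff dimensions that is optimal up to a constant.

Throughout, $\D$ is the unit disc, $\T$ is its boundary, and $\dim$ stands for Hausdorff dimension. Given an inner function $\theta$ and $1\leq p\leq\infty$, the associated \emph{star-invariant subspace} is
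\[
K^p_\theta:=\{f\in H^p\colon \theta\,\bar z\bar f\in H^p\},
\]
where functions are identified with their boundary values. For $\theta=z^{d+1}$ we recover the polynomials of degree at most $d$. The \emph{boundary spectrum} $\Sigma(\theta)$ is the closed set of points of $\T$ across which $\theta$ has no analytic continuation. A solution of~\eqref{eq:fermat} is \emph{trivial} if $f$, $g$ and $h$ are constant multiples of one function.

\begin{theorem}\label{thm:fails}
There is a Blaschke product $\theta$, with $\Sigma(\theta)$ of Lebesgue measure zero, such that~\eqref{eq:fermat} has a non-trivial solution in $K^\infty_\theta$ for every $n\geq 3$.
\end{theorem}

Since $K^\infty_\theta\subset K^p_\theta$, this settles the question for every $p$. Our second result measures the spectrum needed for a given exponent.

\begin{theorem}\label{thm:threshold}
There are absolute constants $\delta_0>0$ and $C>0$ with the following properties.
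\begin{enumerate}[(i)]
\item If $n\geq 4$ and $\dim\Sigma(\theta)<\max\{\delta_0,\,1-C/n\}$, then all solutions of~\eqref{eq:fermat} in $K^p_\theta$ are trivial, for every $1\leq p\leq\infty$.
\item For each $n\geq 3$, there is a Blaschke product $\theta$ with $\dim\Sigma(\theta)\leq 1-1/(6n)$ such that~\eqref{eq:fermat} has a non-trivial solution in $K^\infty_\theta$.
\end{enumerate}
\end{theorem}

Sets of capacity zero have dimension zero, so (i) includes the capacity-zero case. It also shows that the spectrum in Theorem~\ref{thm:fails} must have dimension one. We make no attempt to compute the best constants.

The failure is not specific to the Fermat equation. If we give up control on the dimension, every algebraic curve can be parameterized inside a star-invariant subspace:

\begin{theorem}\label{thm:allCurves}
Let $X\subset\PP^N$ be an irreducible complex curve. Then there are a Blaschke product $\theta$, with $\Sigma(\theta)$ of measure zero, and functions $f_0,\ldots,f_N\in K^\infty_\theta$ such that $(f_0:\cdots:f_N)$ is a non-constant map to $X$.
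\end{theorem}

Two ideas drive the proofs. The first is that bordered Riemann surfaces produce algebraically dependent inner functions, an observation that goes back to Ahlfors~\cite{Ahl} and Rudin~\cite{Rud}. We apply it to the plane curve
\begin{equation}\label{eq:curve}
u^n+v^n=\Big(\frac{1+uv}{2}\Big)^n.
\end{equation}
This curve leaves the bidisc through the torus $\T^2$, so it is a distinguished variety in the sense of Agler and McCarthy~\cite{AM}. Uniformizing it turns $u$ and $v$ into Blaschke products. Their spectrum lies in the limit set of a Fuchsian group, whose dimension we estimate through the theorem of Patterson and Sullivan~\cite{Pat,Sul}.

The second idea concerns Theorem~\ref{thm:threshold}~(i). A solution of~\eqref{eq:fermat} defines a holomorphic map $\Phi$ from the complement of the spectrum to the Fermat curve. After moving $\T$ to the real line, we compare $\Phi(z)$ with $\Phi(\bar z)$ using a chordal distance normalized by the $\ell^{2n}$-norm. The square of this distance turns out to be subharmonic up to a relative error of order $1/n$, so it cannot vanish on too large a part of the real line. This is similar in spirit to Rohde's theorem~\cite{Roh} that inner functions in the little Bloch space are either finite Blaschke products or have spectrum of dimension one. The finitely many remaining exponents are handled by a compactness argument. For subsets of a line, it extends Nishino's theorem~\cite{Nis} on sets of capacity zero to sets of small dimension.

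The paper is structured as follows. Section~\ref{sec:bordered} relates star-invariant subspaces to bordered Riemann surfaces and proves Theorem~\ref{thm:allCurves}. In Section~\ref{sec:construction} we study the curve~\eqref{eq:curve} and deduce Theorems~\ref{thm:fails} and~\ref{thm:threshold}~(ii). Section~\ref{sec:inequality} establishes the differential inequality for the chordal distance, and Section~\ref{sec:rulingOut} contains the proof of Theorem~\ref{thm:threshold}~(i).

\section{Star-invariant subspaces and bordered Riemann surfaces}\label{sec:bordered}

In this section we explain how to pass between elements of $K^p_\theta$ and holomorphic maps, in both directions. We write $\Sph$ for the Riemann sphere and set
\[
Y_n:=\{X_0^n+X_1^n+X_2^n=0\}\subset\PP^2.
\]

\subsection{From solutions to maps}
Every $f\in K^p_\theta$ continues analytically across $\T\smallsetminus\Sigma(\theta)$, and this continuation is meromorphic on all of $\Sph\smallsetminus\Sigma(\theta)$; see~\cite{CR}. Multiplying $h$ by an $n$th root of $-1$, we obtain:

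\begin{lemma}\label{lm:toMaps}
If $\Sigma(\theta)\neq\T$, then a non-trivial solution of~\eqref{eq:fermat} in $K^p_\theta$ yields a non-constant holomorphic map $\Sph\smallsetminus\Sigma(\theta)\to Y_n$.
\end{lemma}

\subsection{From bordered surfaces to solutions}
Let $\overline R$ be a connected compact bordered Riemann surface with interior $R$ and non-empty boundary $\partial R$. We let $\pi\colon\D\to R$ be the universal covering, $\Gamma$ its deck group, and $\Lambda\subset\T$ the limit set of $\Gamma$. The following facts are classical. The group $\Gamma$ is finitely generated, of the second kind and without parabolic elements, and $\Lambda$ has measure zero. Furthermore, $\pi$ extends analytically to a covering $\overline\D\smallsetminus\Lambda\to\overline R$ that sends $\T\smallsetminus\Lambda$ onto $\partial R$.

\begin{lemma}\label{lm:uniformize}
Let $w$ be a non-constant holomorphic function on $\overline R$ with $|w|=1$ on $\partial R$. Then $B:=w\circ\pi$ is a Blaschke product with $\Sigma(B)\subset\Lambda$. If $F$ and $G$ are holomorphic on $\overline R$ and $w\overline F=G$ on $\partial R$, then $F\circ\pi\in K^\infty_{zB}$.
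\end{lemma}

\begin{proof}
The function $B$ is bounded, and it is analytic and unimodular along $\T\smallsetminus\Lambda$. Hence it is inner and $\Sigma(B)\subset\Lambda$. Its zero divisor is $\Gamma$-invariant, and therefore so is the modulus of its Blaschke factor. It follows that, if $S$ is the singular factor of $B$, then $-\log|S|$ descends to a harmonic function on $R$ lying between $0$ and $-\log|w|$. This function tends to zero at $\partial R$, so it vanishes. For the last claim, note that $B\cdot\overline{F\circ\pi}=G\circ\pi$ almost everywhere on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allCurves}]
Let $\widetilde X$ be the normalization of $X$ and let $\widetilde X^c$ be the conjugate Riemann surface. Choose a non-constant meromorphic function $t$ on $\widetilde X$ and a point $p_0$ where $t$ is finite, real and unramified. The curve
\[
\{(p,q)\in\widetilde X\times\widetilde X^c\colon t(p)=\overline{t(q)}\}
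\]
is smooth at $(p_0,p_0)$. We let $Y$ be the normalization of its component through that point. Exchanging $p$ and $q$ gives an antiholomorphic involution of $Y$ with non-empty fixed locus, and the first projection maps $Y$ onto $X$.

We cut $Y$ along the fixed locus and let $\overline R$ be one of the resulting bordered surfaces. Its double $\widehat R$, with involution $\iota$, maps holomorphically onto $Y$ and hence onto $X$. We write this map as $(x_0:\cdots:x_N)$, with each $x_j$ meromorphic on $\widehat R$.

By~\cite{Ahl}, there is a non-constant holomorphic function $I$ on $\overline R$ that is unimodular on $\partial R$. It extends to $\widehat R$ by the rule $I\circ\iota=1/\bar I$. Pick a non-zero polynomial $P$ such that the functions $F_j:=P(I)x_j$ have poles only where $I=\infty$. Then pick $k\geq1$ such that all $I^{-k}F_j$ are regular at those points. The functions $F_j$ and $G_j:=\overline{(I^{-k}F_j)\circ\iota}$ are holomorphic on $\overline R$, and $I^k\overline{F_j}=G_j$ on $\partial R$. The result follows from Lemma~\ref{lm:uniformize} with $w=I^k$.
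\end{proof}

\begin{remark}\label{rm:cubic}
For the Fermat cubic we may take $Y=X$ with its usual real structure. Then $\overline R$ is an annulus and $\Lambda$ consists of two points. Thus, the hypothesis $n\geq4$ in Theorem~\ref{thm:threshold}~(i) is necessary. For more on the cubic case, we refer to~\cite{Gar2}.
\end{remark}

\section{Blaschke products solving the Fermat equation}\label{sec:construction}

Our goal in this section is to build counterexamples with a controlled spectrum. The following statement is a precise version of Theorem~\ref{thm:threshold}~(ii).

\begin{theorem}\label{thm:UV}
For each $n\geq3$ there are Blaschke products $U$ and $V$ such that
\[
(f,g,h)=\Big(U,\;V,\;\frac{1+UV}{2}\Big)
\]
is a non-trivial solution of~\eqref{eq:fermat} in $K^\infty_{zUV}$, and $\dim\Sigma(UV)\leq1-1/(6n)$.
\end{theorem}

We first explain how to combine these solutions in a single subspace.

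\begin{proof}[Proof of Theorem~\ref{thm:fails}]
Let $B_n=UV$ be given by Theorem~\ref{thm:UV}. The conclusion of that theorem is preserved if we precompose $U$ and $V$ with an automorphism of $\D$. After a rotation, we may assume that $-1\notin\Sigma(B_n)$. We then precompose with $(z-r)/(1-rz)$ for $r$ close to $1$. In this way we arrange that $|B_n(0)|\geq1-2^{-n}$ and that all zeros of $B_n$ lie within distance $2^{-n}$ of the point $1$.

It follows that $\theta:=z\prod_{n\geq3}\big(\overline{B_n(0)}/|B_n(0)|\big)B_n$ is a Blaschke product. Its boundary spectrum lies in $\{1\}\cup\bigcup_n\Sigma(B_n)$, which has measure zero. Since $zB_n$ divides $\theta$, we have $K^\infty_{zB_n}\subset K^\infty_\theta$ for every $n\geq3$.
\end{proof}

\subsection{A distinguished curve}
We fix $n\geq3$ and let $\mathcal V\subset\C^2$ be the curve~\eqref{eq:curve}. We study it through the function $w:=uv$, and we set $h:=(1+w)/2$. Recall that the Koebe function
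\[
\kappa(w):=\frac{w}{h^2}=\frac{4w}{(1+w)^2}
\]
maps $\D$ conformally onto $\C\smallsetminus[1,\infty)$. We let $a_1,\ldots,a_n\in\D$ be the solutions of $\kappa(a)^n=1/4$.

\begin{lemma}\label{lm:curve}
Over a neighborhood of $\overline\D$, the curve $\mathcal V$ is smooth and $w$ is a covering of degree $2n$ branched only over $a_1,\ldots,a_n$. All points above each $a_j$ have ramification index two. Furthermore, $|u|=|v|=1$ wherever $|w|=1$.
\end{lemma}

\begin{proof}
On $\mathcal V$, the functions $u^n$ and $v^n$ are the two roots of
\begin{equation}\label{eq:quadratic}
Z^2-h^nZ+w^n=0.
\end{equation}
The discriminant $h^{2n}-4w^n$ does not vanish on $\T$, where $|h|\leq1$. On $\D$ it equals $h^{2n}(1-4\kappa^n)$, so its zeros are the points $a_j$ and they are simple.

For $w\neq0$ both roots of~\eqref{eq:quadratic} are non-zero, and a point of $\mathcal V$ above $w$ amounts to an $n$th root $u$ of one of them. This gives $2n$ disjoint holomorphic sheets away from the $a_j$. Near $a_j$ it gives $n$ disjoint smooth branches, each with local coordinate $\sqrt{w-a_j}$. Near $w=0$, exactly one root of~\eqref{eq:quadratic} is close to $2^{-n}$. It equals either $u^n$ or $v^n$, and we again obtain $2n$ disjoint holomorphic sheets.

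Finally, let $w=e^{2i\alpha}$. Then $h=e^{i\alpha}\cos\alpha$, and $e^{-in\alpha}Z$ is a root of $X^2-(\cos\alpha)^nX+1$. Both roots of this polynomial are unimodular.
\end{proof}

From now on, $\overline R$ is a connected component of $\mathcal V\cap\{|w|\leq1\}$. By Lemma~\ref{lm:curve} it is a compact bordered Riemann surface. We endow its interior $R$ with the complete metric $\rho$ of curvature $-1$ and write $\Delta_R$ for the Laplace--Beltrami operator. The estimate on the spectrum rests on the next result, which we prove in Subsection~\ref{ssec:gap}.

\begin{proposition}\label{pr:gap}
There is a smooth positive function $\varphi$ on $R$ with $\Delta_R\varphi\leq-\varphi/(6n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:UV}]
On $\partial R$ we have $w\bar u=v$, $w\bar v=u$ and $w\bar h=h$. By Lemma~\ref{lm:uniformize}, the inner functions $U:=u\circ\pi$ and $V:=v\circ\pi$ multiply to a Blaschke product, and $U$, $V$ and $(1+UV)/2$ lie in $K^\infty_{zUV}$. They solve~\eqref{eq:fermat} by~\eqref{eq:curve}. The solution is non-trivial because $uv/h^2=\kappa(w)$ is not constant on $R$.

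It remains to bound $\delta:=\dim\Lambda$. Let $\lambda_0$ be the bottom of the spectrum of $-\Delta_R$. Proposition~\ref{pr:gap} gives $\lambda_0\geq1/(6n)$, because every compactly supported smooth function $\chi$ satisfies
\[
\int_R|\nabla\chi|^2=\int_R\frac{-\Delta_R\varphi}{\varphi}\,\chi^2+\int_R\varphi^2\,|\nabla(\chi/\varphi)|^2.
\]
For a finitely generated Fuchsian group with $\delta\geq1/2$, the theorem of Patterson and Sullivan states that $\lambda_0=\delta(1-\delta)$; see~\cite{Pat} and~\cite[\S2]{Sul}. Hence either $\delta<1/2$ or $1-\delta\geq\lambda_0$. In both cases, $\delta\leq1-1/(6n)$.
\end{proof}

\subsection{The spectral gap}\label{ssec:gap}
We compare $\rho$ with the pullback of the hyperbolic metric $\rho_\D$ of the disc by writing $w^*\rho_\D=\tau\rho$. By the Schwarz--Pick lemma, $0\leq\tau\leq1$. We let $d(a,b):=|a-b|/|1-\bar ab|$ be the pseudo-hyperbolic distance on $\D$ and define
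\[
T:=\log\tau-\frac12\sum_{j=1}^n\log d(w,a_j).
\]

\begin{lemma}\label{lm:T}
The function $T$ is smooth on $R$. It satisfies $\Delta_RT=\tau^2-1$ and $0<T\leq3n$.
\end{lemma}

\begin{proof}
At a point above $a_j$, both $\tau$ and $d(w,a_j)^{1/2}$ are smooth positive multiples of the modulus of a local coordinate, so $T$ is smooth. The formula for $\Delta_RT$ holds because both metrics have curvature $-1$ and $\log d(\,\cdot\,,a_j)$ is harmonic away from $a_j$.

Next, $\tau\circ\pi=(1-|z|^2)|B'|/(1-|B|^2)$, where $B=w\circ\pi$. Since $B$ is analytic and unimodular along $\T\smallsetminus\Lambda$, this quotient tends to $1$ there. Thus $T$ is a non-constant superharmonic function that tends to zero at $\partial R$, and so $T>0$.

For the upper bound, note that all zeros of $(B-a_j)/(1-\bar a_jB)$ are double. This function is therefore the square of a holomorphic map $\beta\colon\D\to\D$. The Schwarz--Pick lemma for $\beta$ gives $\tau\circ\pi\leq2|\beta|/(1+|\beta|^2)$, whence
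\begin{equation}\label{eq:tau}
\tau\leq2\,d(w,a_j)^{1/2}\qquad\text{for all }j.
\end{equation}
We also need to know that the branch points are well separated:
\begin{equation}\label{eq:koebe}
|\kappa(a_i)-\kappa(a_j)|\leq32\,d(a_i,a_j).
\end{equation}
Indeed, write $d=d(a_i,a_j)$. The point $\kappa(a_j)$ lies within distance $2$ of the omitted value $1$. Koebe's one-quarter and growth theorems then bound the left-hand side by $8d/(1-d)^2$, which proves~\eqref{eq:koebe} if $d\leq1/2$. If $d>1/2$, it suffices to note that the left-hand side is at most $2$.

Now fix a point of $R$ and choose $j$ minimizing $d(w,a_j)$. Then $d(w,a_i)\geq d(a_i,a_j)/2$ for all $i$. The numbers $\kappa(a_i)$ are the roots of $X^n-1/4$, so~\eqref{eq:koebe} yields
\[
\prod_{i\neq j}d(w,a_i)\geq64^{1-n}\prod_{i\neq j}|\kappa(a_i)-\kappa(a_j)|\geq64^{1-n}\cdot\frac n4\geq\frac{64^{1-n}}{2}.
\]
Combining this with~\eqref{eq:tau}, we get $T\leq(3n-3/2)\log2\leq3n$.
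\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gap}]
Set $S:=(1-|w|^2)^{1/2}$ and $\varphi:=\sqrt{ST}$. A direct computation on the disc gives
\[
\frac{\Delta_RS}{S}=-\frac{\tau^2}{2}\Big(1-\frac{|w|^2}{2}\Big)\leq-\frac{\tau^2}{4}.
\]
Using Lemma~\ref{lm:T}, we conclude that
\[
\frac{\Delta_R\varphi}{\varphi}=\frac12\Big(\frac{\Delta_RS}{S}+\frac{\Delta_RT}{T}\Big)-\frac14\Big|\nabla\log\frac ST\Big|^2\leq-\frac{\tau^2}{8}-\frac{1-\tau^2}{6n}\leq-\frac1{6n}.\qedhere
\]
\end{proof}

\section{A differential inequality for the chordal distance}\label{sec:inequality}

In this section we prove the inequality behind the bound $1-C/n$. We assume that $n\geq4$, and all implied constants are absolute. On $\C^3$ and $\bigwedge^2\C^3$, the symbols $|\cdot|$ and $\langle\,\cdot\,,\cdot\,\rangle$ refer to the standard Hermitian structures. We also use the norm
\[
\nn{u}:=\big(|u_0|^{2n}+|u_1|^{2n}+|u_2|^{2n}\big)^{1/(2n)},
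\]
which satisfies $\nn u\leq|u|\leq\sqrt3\,\nn u$.

\begin{definition}
The \emph{chordal distance} between two points $[u]$ and $[v]$ of $\PP^2$ is
\[
D([u],[v]):=\frac{|u\wedge v|}{\nn u\,\nn v}\in[0,3].
\]
\end{definition}

We write $z=x+iy$ for points of the upper half-plane $\HH$, and $\Delta$ for the Euclidean Laplacian. Here is the main result of this section.

\begin{proposition}\label{pr:subsolution}
There is an absolute constant $C_1>0$ with the following property. For every holomorphic map $\Phi\colon\C\smallsetminus\R\to Y_n$, the function $\psi(z):=D(\Phi(z),\Phi(\bar z))^2$ satisfies
\[
y^2\Delta\psi\geq-\frac{C_1}{n}\,\psi\qquad\text{on }\HH.
\]
\end{proposition}

The proof relies on the following form of the Schwarz lemma. It says that, along a disc in $Y_n$, only the smallest coordinate can move at a speed larger than $O(1/n)$.

\begin{lemma}\label{lm:schwarz}
Every holomorphic map $\D\to Y_n$ has a holomorphic lift $F$ to $\C^3\smallsetminus\{0\}$ near the origin with the following properties. Here $u:=F(0)$, $\xi:=F'(0)$, and $i$ is an index minimizing $|u_i|$.
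\begin{enumerate}[(i)]
\item At the origin, $\nn F=1$, $\;\partial\log\nn F^2=0$ and $\ddb\log\nn F^2=O(1/n)$.
\item We have $\xi_i=O(1)$, and $\xi_k=O(1/n)$ for $k\neq i$.
\item We have $1-3/n\leq|u_k|^2\leq1$ for $k\neq i$.
\item There is a linear form $\ell$ on $\C^3$, of norm at most one, with $\ell(u)=1$ and $\ell(\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After permuting the coordinates, we may write the map near the origin as $(\alpha:\beta:1)$, where $\alpha$ and $\beta$ are meromorphic on $\D$ and $|\alpha(0)|\leq|\beta(0)|\leq1$. Thus $i=0$. Put $\lambda:=-\alpha^n$, so that $1-\lambda=-\beta^n$ and $|\beta(0)|^n\geq1/2$.

Either $\lambda$ is constant, or it takes the values $0$, $1$ and $\infty$ only with multiplicity at least four. Since $3(1-1/4)>2$, the meromorphic functions on $\D$ with this property form a normal family. This is the classical normality criterion attached to Nevanlinna's ramification theorem; see~\cite{Ber}. The family does not depend on $n$. As $|\lambda(0)|\leq1$, equicontinuity provides an absolute radius $r>0$ such that $|\lambda|\leq2$ on the disc of radius $r$. There we also have $|\alpha|\leq2$. Cauchy's estimate now gives
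\[
\lambda'(0)=O(1),\qquad\alpha'(0)=O(1),\qquad\beta'(0)=\frac{\lambda'(0)}{n\,\beta(0)^{n-1}}=O(1/n).
\]

Consider the lift $G:=(\alpha,\beta,1)$. We have
\[
\log\nn G^2=\frac1n\log\big(|\lambda|^2+|1-\lambda|^2+1\big).
\]
Hence both $c:=\partial\log\nn G^2(0)$ and $\ddb\log\nn G^2(0)$ are $O(1/n)$. The lift $F(\zeta):=e^{-c\zeta}G(\zeta)/\nn{G(0)}$ then satisfies (i) and (ii).

For (iii), note that $|u_2|^{2n}\geq1/3$ and $|u_1|^{2n}\geq|u_2|^{2n}/4$. So both $|u_1|^2$ and $|u_2|^2$ are at least $12^{-1/n}\geq1-3/n$. For (iv), we take $\ell(X):=\sum_k|u_k|^{2n-2}\bar u_kX_k$. Then $\ell(u)=1$, and $\ell(\xi)=\partial\log\nn F^2(0)=0$. The squared norm of $\ell$ is $\sum_k|u_k|^{4n-2}\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:subsolution}]
Fix $z_0\in\HH$, set $y_0:=\Im z_0$, and write $z=z_0+y_0\zeta$. Apply Lemma~\ref{lm:schwarz} to the two maps $\zeta\mapsto\Phi(z_0+y_0\zeta)$ and $\zeta\mapsto\Phi(\bar z_0+y_0\zeta)$. We denote the resulting data by $(F,u,\xi,i)$ and $(G,v,\eta,j)$, respectively. Then
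\[
\psi=\frac{|F(\zeta)\wedge G(\bar\zeta)|^2}{\nn{F(\zeta)}^2\,\nn{G(\bar\zeta)}^2}.
\]
Put $\varepsilon:=|u\wedge v|$, so that $\psi(z_0)=\varepsilon^2$. By part (i) of the lemma, the denominator has value one and zero gradient at $\zeta=0$. Applying $\ddb$ in the variable $\zeta$, we obtain
\[
\frac{y_0^2}{4}\,\Delta\psi(z_0)=L(\xi,\eta)+O(\varepsilon^2/n),
\]
where
\[
L(\xi,\eta):=|\xi\wedge v|^2+|u\wedge\eta|^2+2\Re\langle\xi\wedge\eta,\,u\wedge v\rangle.
\]
It suffices to show that $L(\xi,\eta)\geq-O(\varepsilon^2/n)$. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $\varepsilon\leq1/5$.} Let $\ell$ be the linear form from part (iv). Contraction with $\ell$ sends $a\wedge b$ to $\ell(a)b-\ell(b)a$ and does not increase norms. Applying it to $u\wedge v$ and to $\xi\wedge v$ gives
\[
|v-\ell(v)u|\leq\varepsilon\qquad\text{and}\qquad|\ell(v)|\,|\xi|\leq|\xi\wedge v|.
\]
Since $|v|\geq1$ and $|u|\leq\sqrt3$, the first inequality implies $|\ell(v)|^2\geq(1-\varepsilon)^2/3\geq1/5$. The second one then yields $|\xi\wedge v|^2\geq|\xi|^2/5$. By symmetry, $|u\wedge\eta|^2\geq|\eta|^2/5$. Therefore
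\[
L(\xi,\eta)\geq\tfrac15\big(|\xi|^2+|\eta|^2\big)-2\varepsilon|\xi||\eta|\geq0.
\]

\smallskip
\noindent\emph{Case 2: $\varepsilon>1/5$.} Here it is enough to prove that $L(\xi,\eta)\geq-O(1/n)$. Let $e_0,e_1,e_2$ be the standard basis of $\C^3$. The real quadratic form $L$ has bounded coefficients, so part (ii) gives
\[
L(\xi,\eta)=L(\xi_ie_i,\eta_je_j)+O(1/n).
\]
If $i=j$, the mixed term of $L(\xi_ie_i,\eta_je_j)$ vanishes and this quantity is non-negative. If $i\neq j$, let $k$ be the third index and set $a:=|\xi_i|$ and $b:=|\eta_j|$. We have $|u_iv_j-u_jv_i|\leq|u_i||v_j|+1$. Since $k$ differs from both $i$ and $j$, part (iii) applies to $u_k$ and to $v_k$. Hence
\begin{align*}
L(\xi_ie_i,\eta_je_j)&\geq a^2\big(|v_j|^2+|v_k|^2\big)+b^2\big(|u_i|^2+|u_k|^2\big)-2ab\big(|u_i||v_j|+1\big)\\
&\geq\big(a|v_j|-b|u_i|\big)^2+(a-b)^2-\frac3n(a^2+b^2).
\end{align*}
As $a$ and $b$ are $O(1)$, the result follows.
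\end{proof}

\section{Ruling out solutions for small boundary spectra}\label{sec:rulingOut}

We now prove Theorem~\ref{thm:threshold}~(i). It is a consequence of two Picard-type statements, one for large exponents and one for a fixed curve. We write $\mathcal H^s$ for the $s$-dimensional Hausdorff measure.

\begin{theorem}\label{thm:largeN}
Let $n\geq4$ and $1/2\leq s<1$ satisfy $s(1-s)\geq C_1/n$. If $E\subset\R$ is compact and $\mathcal H^s(E)=0$, then every holomorphic map $\Sph\smallsetminus E\to Y_n$ is constant.
\end{theorem}

\begin{theorem}\label{thm:fixedN}
Let $Y$ be a compact Riemann surface of genus at least two. There is an $s\in(0,1)$, depending only on $Y$, with the following property. If $E\subset\R$ is compact and $\mathcal H^s(E)=0$, then every holomorphic map $\Sph\smallsetminus E\to Y$ is constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}~(i)]
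We set $C:=4C_1$. We let $\delta_0$ be the minimum of $1/2$ and of the exponents given by Theorem~\ref{thm:fixedN} for the finitely many curves $Y_n$ with $4\leq n\leq2C$.

The hypothesis forces $\Sigma(\theta)\neq\T$, so a M\"obius transformation sends $\Sigma(\theta)$ to a compact set $E\subset\R$ of the same dimension. By Lemma~\ref{lm:toMaps}, we must show that all holomorphic maps $\Sph\smallsetminus E\to Y_n$ are constant. If $\dim E<1-C/n$, then $n>4C_1$ and Theorem~\ref{thm:largeN} applies with $s=1-2C_1/n$. Otherwise, $1-C/n\leq\dim E<\delta_0\leq1/2$. Then $n\leq2C$ and Theorem~\ref{thm:fixedN} applies.
\end{proof}

\subsection{Large exponents}
We compare the function $\psi$ from Proposition~\ref{pr:subsolution} with positive eigenfunctions of the hyperbolic Laplacian, built from coverings of $E$.

\begin{proof}[Proof of Theorem~\ref{thm:largeN}]
Let $\Phi\colon\Sph\smallsetminus E\to Y_n$ be holomorphic. The associated function $\psi$ satisfies $0\leq\psi\leq9$ and $y^2\Delta\psi\geq-s(1-s)\psi$ on $\HH$. Since $\Phi$ is holomorphic across $\R\smallsetminus E$ and at infinity, we have
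\begin{equation}\label{eq:decay}
\psi=O(y^2)\ \text{ near each point of }\R\smallsetminus E,\qquad\psi=O(y^2/|z|^4)\ \text{ near }\infty.
\end{equation}
Here the implied constants may depend on $\Phi$ and on the point.

Fix $z_0\in\HH$ and $\varepsilon>0$. We cover $E$ by a non-empty finite family of open intervals $I_j$ with $\sum_j|I_j|^s<\varepsilon$. Merging overlapping intervals does not increase this sum, so we may take them to be disjoint. Their endpoints then lie outside $E$. We let $\Omega$ be the complement in $\HH$ of the closed half-discs with diameters $I_j$. For small $\varepsilon$, it contains $z_0$. Define
\[
W(z):=\sum_j\sum_{e\in\partial I_j}\int_{|t-e|\leq|I_j|}\Big(\frac{y}{|z-t|^2}\Big)^s|t-e|^{s-1}\,dt.
\]
This function is positive and satisfies $y^2\Delta W=-s(1-s)W$, because the $s$th power of the Poisson kernel does. Hence
\[
\operatorname{div}\big(W^2\,\nabla(\psi/W)\big)=W\Delta\psi-\psi\Delta W\geq0,
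\]
and $\psi/W$ obeys the maximum principle.

We now bound $\psi/W$ on the boundary of $\Omega$. Suppose $z$ lies on the semicircle over $I_j$, and let $e$ be the endpoint of $I_j$ closest to $z$. Then $|x-e|\leq y\leq|I_j|$, so $|z-t|^2\leq5y^2$ whenever $|t-e|\leq y$. It follows that
\[
W(z)\geq(5y)^{-s}\cdot\frac{2y^s}{s}\geq\frac25.
\]
The remaining boundary points of $\Omega$ are $\infty$ and points of $\R\smallsetminus E$. Since $W$ is bounded below by a positive multiple of $\big(y/(1+|z|^2)\big)^s$, the estimates~\eqref{eq:decay} show that $\psi/W$ tends to zero at all of them.

We conclude that $\psi\leq23\,W$ on $\Omega$. On the other hand,
\[
W(z_0)\leq(\Im z_0)^{-s}\sum_j\frac{4|I_j|^s}{s}\leq8\,(\Im z_0)^{-s}\varepsilon.
\]
Letting $\varepsilon\to0$, we find that $\psi$ vanishes on $\HH$. Thus $\Phi(z)=\Phi(\bar z)$ is both holomorphic and antiholomorphic on $\HH$, so $\Phi$ is constant.
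\end{proof}

\subsection{A fixed curve}
For a fixed target, we show that a map defined off a set of small dimension lifts to the universal covering. This requires coverings of $E$ whose members are far apart.

\begin{definition}
A finite family of disjoint non-degenerate compact intervals in $\R$ is \emph{$s$-tight} if every non-empty subfamily $\mathcal J$ satisfies $\sum_{J\in\mathcal J}|J|^s\leq|H|^s$, where $H$ is the convex hull of the members of $\mathcal J$.
\end{definition}

\begin{lemma}\label{lm:tight}
Let $Y$ be a compact Riemann surface of genus at least two. There is an $s\in(0,1)$ such that, for every $s$-tight family $\mathcal I$, every holomorphic map $\Sph\smallsetminus\bigcup\mathcal I\to Y$ lifts to the universal covering $\D\to Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fixedN}]
Take $s$ from Lemma~\ref{lm:tight} and let $\Phi\colon\Sph\smallsetminus E\to Y$ be holomorphic. We fix a lift $\phi\colon\HH\to\D$ of its restriction to $\HH$.

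Given $0<\varepsilon<1$, cover $E$ by a finite family $\mathcal I$ of disjoint compact intervals with $\sum_{I\in\mathcal I}|I|^s<\varepsilon$. If a subfamily violates tightness, we replace all members contained in its convex hull by that hull. This decreases both the sum and the number of intervals, so we may assume that $\mathcal I$ is $s$-tight. Its total length is less than $\varepsilon$.

By Lemma~\ref{lm:tight}, $\phi$ extends to a holomorphic map $\Sph\smallsetminus\bigcup\mathcal I\to\D$. Cauchy's formula along contours shrinking to the intervals gives $|\phi'(z)|\leq\varepsilon/(\pi y^2)$ on $\HH$. Since $\varepsilon$ is arbitrary, $\Phi$ is constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:tight}]
Suppose not. Then there are numbers $s_k\to0$, $s_k$-tight families $\mathcal I_k$, and holomorphic maps $\Phi_k\colon\Sph\smallsetminus\bigcup\mathcal I_k\to Y$ that do not lift. We call a member of $\mathcal I_k$ \emph{essential} if a loop around it alone has non-contractible image. Each $\mathcal I_k$ has an essential member. After an affine change of coordinates, we may assume that $[0,1]$ is a shortest one.

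First, we show that the other intervals disappear in the limit. If $J\in\mathcal I_k$ has length at least one and lies at distance $g>0$ from $[0,1]$, tightness and concavity give
\[
1+|J|^{s_k}\leq(1+g+|J|)^{s_k}\leq|J|^{s_k}+s_k(1+g).
\]
Thus $g\geq1/s_k-1$. Now fix $M>1$. For large $k$, the members $J\neq[0,1]$ that meet $[-M,M]$ have length less than one, so they are not essential. By tightness again, their total length satisfies
\begin{equation}\label{eq:length}
\sum|J|\leq\sum|J|^{s_k}\leq(2M+2)^{s_k}-1\longrightarrow0.
\end{equation}

Second, we construct a limit map. Since $Y$ is compact and hyperbolic, we may assume that the maps $\Phi_k$ converge locally uniformly on $\C\smallsetminus\R$ to a holomorphic map $\Phi$. Let $Q$ be an open disc centered on $\R$ whose closure avoids $[0,1]$. For large $k$, the slit disc $Q\smallsetminus\bigcup\mathcal I_k$ is connected, and its fundamental group is generated by loops around inessential intervals. Hence $\Phi_k$ lifts there to a function $\phi_k$ with values in $\D$. We choose these lifts so that their values at a fixed point of $Q\cap\HH$ stay in a compact subset of $\D$.

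A subsequence of $(\phi_k)$ converges locally uniformly on $Q\smallsetminus\R$, and hence in $L^1(Q)$, to a function $\phi$ with $|\phi|\leq1$. By Stokes' theorem, the distribution $\bar\partial\phi_k$ is a measure whose mass is at most the total length of the slits. So $\phi$ is holomorphic on $Q$ by~\eqref{eq:length}. By our normalization and the maximum principle, it takes values in $\D$, and it lifts $\Phi$ on both halves of $Q$.

It follows that $\Phi$ extends holomorphically to $\C\smallsetminus[0,1]$. Holomorphic maps from a punctured disc to a compact hyperbolic Riemann surface extend across the puncture~\cite{Kwa}, so $\Phi$ extends to the simply connected domain $\Sph\smallsetminus[0,1]$. In particular, the circle $\gamma=\{|z|=3\}$ has contractible image under $\Phi$.

Finally, we transfer this information back to $\Phi_k$. We pass to a subsequence along which the lifts converge on both unit discs $Q_\pm$ centered at $\pm3$. Let $\gamma_k$ be a Jordan curve that follows $\gamma$ where $|y|\geq1/2$, and that elsewhere runs inside $Q_\pm$ and crosses $\R$ at two points outside $\bigcup\mathcal I_k$. The image under $\Phi_k$ of each crossing arc is homotopic, with fixed endpoints, to the projection of the geodesic in $\D$ joining the values of $\phi_k$ at its two ends. These values converge to those of $\phi$, while $\Phi_k\to\Phi$ uniformly on the rest of $\gamma_k$. Hence, for large $k$, the loop $\Phi_k\circ\gamma_k$ is freely homotopic to $\Phi\circ\gamma$, so it is contractible. This is impossible, because $\gamma_k$ encloses exactly one essential interval, namely $[0,1]$.
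\end{proof}

\end{document}
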